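\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,cite}
\usepackage{slashed}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Dir}{\slashed{D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]

\begin{document}
\title{Charge Conjugation and Anomalies for\\ Chiral Bag Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ivanov, Kurkov and Vassilevich studied a four-dimensional Dirac operator with an abelian gauge field, an axial vector field and chiral bag boundary conditions. They proved that the gauge field terms in the chiral and parity anomalies are independent of the chiral phase $\theta$. We give a short proof of this theorem. An antiunitary symmetry and a count of dimensions leave one bulk term and two boundary terms. Gauge invariance removes one boundary term and makes the coefficient of the other a constant, which we read off from a flat slab. We need no explicit heat kernel at $\theta\neq0$, no perturbation series for it, and no tabulated boundary coefficients. The metric and the shape of the boundary may be arbitrary.
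\end{abstract}

\section{Introduction and the statement of results}\label{sec:int}

Near its band crossings, a Weyl semimetal is modelled by a Dirac operator with an axial vector field. Local chiral transformations shift this field by a gradient. In a sample with a boundary they also change the boundary condition, so one has to allow a chiral phase which varies along the boundary. It is natural to ask whether the anomalous electromagnetic response depends on this phase. Ivanov, Kurkov and Vassilevich \cite{IKV} showed that it does not. The aim of this paper is a simpler proof of their result.

We keep the conventions of \cite{IKV}. Let $\MM$ be a compact Riemannian spin manifold of dimension four with smooth boundary. Let $A$ be a $U(1)$ connection with field strength $F$, and let $b$ be a real one-form. All fields are smooth. The Dirac operator is
\begin{equation}
\Dir=\ii\gamma^\mu(D_\mu+\gamma_5b_\mu),\qquad D_\mu=\nabla_\mu+\ii A_\mu,\qquad
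\gamma_5=\tfrac1{4!}\epsilon^{\mu\nu\rho\sigma}\gamma_\mu\gamma_\nu\gamma_\rho\gamma_\sigma, \label{Dir}
\end{equation}
where $\nabla$ is the spin connection and the Hermitian matrices $\gamma^\mu$ obey $\{\gamma^\mu,\gamma^\nu\}=2g^{\mu\nu}$. The chiral bag boundary conditions are
\begin{equation}
\Pi_-\psi|_{\partial\MM}=0,\qquad \Pi_-=\tfrac12(1-\chi),\qquad \chi=\ii\varepsilon_\alpha\gamma_5e^{\gamma_5\theta}\gamma^\nn . \label{bc}
\end{equation}
Here $\nn$ is the inward unit normal, $\theta$ is a real function on $\partial\MM$, and $\varepsilon_\alpha=\pm1$ is a sign attached to each boundary component. The indices $i,j,k$ are tangential, $\epsilon^{ijk}=\epsilon^{\nn ijk}$, and a colon denotes the covariant derivative on $\partial\MM$. Riemannian measures are understood in all integrals.

A real function $\phi$ on $\MM$ generates the chiral transformations
\begin{equation}
\Dir\to e^{u\phi\gamma_5}\Dir e^{u\phi\gamma_5},\qquad \psi\to e^{-u\phi\gamma_5}\psi,\qquad u\in\mathbb{R}. \label{chiral}
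\end{equation}
They replace $b$ by $b+u\,\dd\phi$ and $\theta$ by $\theta-2u\phi$. We write $\delta_\phi$ for the derivative at $u=0$. The spectral functions are the analytic continuations of the sums
\begin{equation*}
\zeta(s,\Dir^2)=\sum_{\lambda\ne0}|\lambda|^{-2s},\qquad \eta(s,\Dir)=\sum_{\lambda\neq0}\operatorname{sign}(\lambda)\,|\lambda|^{-s}
\end{equation*}
over the eigenvalues of $\Dir$. The chiral and parity anomalies are
\begin{equation}
\mathcal{A}=\tfrac12\delta_\phi\zeta'(0,\Dir^2),\qquad W_{\rm odd}=\frac{\ii\pi}2\bigl(\eta(0,\Dir)+\dim\Ker\Dir\bigr). \label{anom}
\end{equation}
Zero modes are excluded in \cite{IKV}, so the last term is absent there. By $\eta(0,\Dir)$ we mean the constant term of the Laurent series at $s=0$. The proof does not require the absence of a pole, but we check it in the setting of \cite{IKV} at the end of Section~\ref{sec:spec}.

For constant $\theta$, strong ellipticity of (\ref{bc}) was proved in \cite{BGKS}, and regularity of the $\eta$ function in \cite{GK}. At $\theta=0$ the chiral anomaly was found in \cite{MV} and the parity anomaly in \cite{KV}. The latter was related to the $\eta$ invariant of a boundary operator in \cite{IV}. Variable $\theta$ was treated in \cite{IKV}, for a flat metric and a totally geodesic boundary. The following statement contains the main result of that work, \cite[Theorem 1.2]{IKV}, and has neither of these two restrictions.

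\begin{theorem}[Partial stability of the anomalies]\label{Th}
Let $\Dir$ be the operator (\ref{Dir}) with the boundary conditions (\ref{bc}).\\
(a) If $\Dir$ has no zero modes, then
\begin{equation}
\mathcal{A}=\mathcal{A}_0+\frac1{16\pi^2}\int_\MM\phi\,\epsilon^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}, \label{Tha}
\end{equation}
where $\mathcal{A}_0$ is a local functional which does not contain $A$.\\
(b) Let $v$ be a real one-form, and keep all data other than $A$ fixed. If the operators with the connections $A+uv$, $0\le u\le1$, have no zero modes, then
\begin{equation}
W_{\rm odd}[A+v]-W_{\rm odd}[A]=-\frac{\ii}{16\pi}\int_{\partial\MM}\varepsilon_\alpha\,\epsilon^{ijk}v_i\,(F_{jk}+v_{k:j}). \label{Thb}
\end{equation}
With no assumption on zero modes, (\ref{Thb}) holds modulo $\ii\pi\mathbb{Z}$.
\end{theorem}

Thus the terms containing $A$ depend neither on $\theta$ nor on $b$. If the $U(1)$ bundle is trivial, an integration by parts shows that the right hand side of (\ref{Thb}) is the increment of
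\begin{equation}
W_{\rm odd}(A)=-\frac{\ii}{16\pi}\int_{\partial\MM}\varepsilon_\alpha\,\epsilon^{\nn ijk}A_iA_{k:j}. \label{CS}
\end{equation}
This is the form in which the $A$-dependent part of the parity anomaly is stated in \cite{IKV}.

The proof in \cite{IKV} lists the admissible boundary invariants, with nine unknown functions of $\theta$, and reduces their number by consistency conditions. One constant is taken from \cite{KV}, where it comes from the general formula for a boundary heat kernel coefficient. The main step is to exclude the terms linear in $A$. For this the authors use the explicit half-space heat kernel at constant $\theta$ and derive Dyson-type expansions in $A$, $b$ and the variation of $\theta$. They then show that the unwanted terms would be imaginary at every order.

The idea behind that step is described in \cite[Section 5.1]{IKV}: the imaginary unit can be absorbed into $A$ and $\gamma^\mu$. The authors call this argument non-rigorous on a general manifold, and use the expansions to justify it. We observe that it is the expression of an exact symmetry, the charge conjugation of Furry's theorem \cite{Furry}, which preserves (\ref{bc}) for every real function $\theta$. The explicit kernel and both expansions then become unnecessary. If the symmetry is applied before the invariants are listed, the list and the Wess--Zumino conditions become unnecessary too. The use of dimensions and of gauge invariance is standard and follows \cite{IKV}, but no result of that paper is assumed.

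In Section~\ref{sec:spec} we state the general facts which we use and express the anomalies through heat kernel coefficients. Section~\ref{sec:form} determines the $A$-dependent part of these coefficients up to constants, and Section~\ref{sec:calc} computes the constants. Section~\ref{sec:con} contains final remarks.

\section{Spectral functions and their variations}\label{sec:spec}

\subsection{The heat kernel expansion}

The operator $\Dir$ with the condition (\ref{bc}) is strongly elliptic with respect to $\mathbb{C}\setminus(\mathbb{R}\setminus\{0\})$. Its square, with the conditions $\Pi_-\psi=\Pi_-\Dir\psi=0$, is strongly elliptic with respect to $\mathbb{C}\setminus(0,\infty)$. This is \cite[Theorem 2.1]{BGKS}. It is a pointwise statement about leading symbols, so it is not affected by $b$ or by the variation of $\theta$. Conjugation by $\gamma_5$ interchanges the two signs $\varepsilon_\alpha$. Since $\chi^\dag\gamma^\nn\chi=-\gamma^\nn$, the boundary term in Green's formula vanishes. Hence $\Dir$ is self-adjoint, with compact resolvent.

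We may therefore apply the general theorem on strongly elliptic differential boundary problems \cite{Seeley,Greiner}; see also \cite[Section 1.11]{Gilkey95} and \cite[Theorem 1.4.5]{Gilkey04}. For a smooth endomorphism $Q$ of the spin bundle and $t\to+0$, it gives
\begin{gather}
\Tr\bigl(Qe^{-t\Dir^2}\bigr)\simeq\sum_{n\ge0}t^{(n-4)/2}a_n(Q),\label{asym}\\
a_n(Q)=\int_\MM\tr(Qe_n)+\sum_{m=0}^{n-1}\int_{\partial\MM}\tr\bigl((\nabla_\nn^mQ)\,e_{n,m}\bigr).\label{local}
\end{gather}
The expansion is locally uniform in smooth families. The interior densities $e_n$ do not depend on the boundary conditions and vanish for odd $n$.

The same theorem describes the densities. Take local frames and coordinates, adapted to the boundary at boundary points. Assign dimension $l$ to the $l$-th derivatives of the metric (or frame) and of $\theta$, and dimension $l+1$ to the $l$-th derivatives of $A$ and $b$. Then $e_n$ and $e_{n,m}$ are universal polynomials in the variables of positive dimension, homogeneous of dimensions $n$ and $n-1-m$ respectively. Their coefficients are smooth functions of the variables of dimension zero.

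The only explicit densities we need are the textbook ones without boundary \cite{Gilkey95,Manual}. On a flat $d$-torus, let $L=-(D_\mu D^\mu+E)$ with $D_\mu=\partial_\mu+\ii A_\mu$ and a matrix potential $E$. The diagonal of the kernel of $e^{-tL}$ is
\begin{equation}
(4\pi t)^{-d/2}\Bigl(1+tE+t^2\bigl(\tfrac12E^2+\tfrac16\partial_\mu\partial^\mu E-\tfrac1{12}F_{\mu\nu}F^{\mu\nu}\bigr)+O(t^3)\Bigr). \label{flat}
\end{equation}
For $L=(\ii\gamma^\mu D_\mu)^2$ one has $E=\frac{\ii}2\gamma^\mu\gamma^\nu F_{\mu\nu}$.

\subsection{Variations}\label{sec:var}

The variational formulae below are of a standard type \cite{APS,GK,IKV}. We derive them for completeness. Let $\Dir_u$ be a family without zero modes, of one of two kinds.

The first kind is (\ref{chiral}). Here $\Dir_u^{-1}=e^{-u\phi\gamma_5}\Dir^{-1}e^{-u\phi\gamma_5}$, a formula which includes the change of the boundary condition. The second kind is $A\to A+uv$. Here $\Dir_u=\Dir-u\slashed{v}$ on a fixed domain, with $\slashed{v}=\gamma^\mu v_\mu$.

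In both cases $\Dir_u^{-1}$ is an analytic family of compact self-adjoint operators. By analytic perturbation theory \cite[Chapter VII]{Kato}, its eigenvalues and orthonormal eigenspinors $\psi$ can be chosen analytic in $u$. The eigenvalues of $\Dir_u$ then satisfy
\begin{equation*}
\partial_u\lambda=2\lambda\langle\psi,\gamma_5\phi\,\psi\rangle\qquad\text{and}\qquad \partial_u\lambda=-\langle\psi,\slashed{v}\psi\rangle,
\end{equation*}
respectively. These derivatives are $O(1+|\lambda|)$, and the eigenvalue counting function grows polynomially by (\ref{asym}). So for large $\Re s$ we can differentiate term by term. For the first and the second family, respectively, we get
\begin{equation}
\partial_u\zeta(s,\Dir_u^2)=-4s\Tr\bigl(\gamma_5\phi\,|\Dir_u|^{-2s}\bigr),\qquad
\partial_u\eta(s,\Dir_u)=s\Tr\bigl(\slashed{v}\,|\Dir_u|^{-s-1}\bigr). \label{vars}
\end{equation}
By (\ref{asym}), the function
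\begin{equation*}
\Tr\bigl(Q|\Dir|^{-2z}\bigr)=\frac1{\Gamma(z)}\int_0^\infty\dd t\;t^{z-1}\Tr\bigl(Qe^{-t\Dir^2}\bigr)
\end{equation*}
continues meromorphically. Its value at $z=0$ is $a_4(Q)$, and at $z=\frac12$ it has at most a simple pole, with residue $a_3(Q)/\sqrt\pi$. The continuation is locally uniform in $u$, so (\ref{vars}) gives
\begin{equation}
\mathcal{A}=-2a_4(\gamma_5\phi),\qquad \partial_uW_{\rm odd}[A+uv]=\ii\sqrt\pi\,a_3(\slashed{v}), \label{key}
\end{equation}
where $a_3$ is evaluated for $\Dir_u$.

If the second family has zero modes, the integrated form of the second formula still holds modulo $\ii\pi\mathbb{Z}$. Indeed, near a given $u$ choose $c>0$ such that $\pm c$ are not eigenvalues. The number $N$ of eigenvalues in $(-c,c)$ is locally constant. They contribute to $\eta(0)+\dim\Ker$ a sum of $N$ terms $\pm1$, which is constant modulo~$2$. The calculation above applies to the remaining eigenvalues, because omitting $N$ terms from the heat trace does not change the coefficient of $t^{-1/2}$.

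\paragraph{Regularity at $s=0$.} This paragraph is not used below. Along (\ref{chiral}) the same differentiation gives $\partial_u\eta(s,\Dir_u)=-2s\Tr(\gamma_5\phi\,\Dir_u|\Dir_u|^{-s-1})$. This trace has only simple poles, since $\Tr(Q\Dir e^{-t\Dir^2})$ also has an expansion in powers of $t^{1/2}$ by the general theorem. Thus the residue of $\eta$ at $s=0$ is independent of $u$. Taking $\phi=\theta/2$ on the boundary and $u=1$, we reach $\theta=0$. There the residue vanishes for every operator of Dirac type by \cite[Theorem 3.1]{GK}. This reduction is the one used in \cite{IKV}.

\section{Charge conjugation and the form of the anomalies}\label{sec:form}

Since $\gamma_5$ and $\gamma^\mu$ are parallel, (\ref{local}) takes the form
\begin{equation}
a_4(\gamma_5\phi)=\int_\MM\phi\,p+\sum_{m=0}^3\int_{\partial\MM}(\partial_\nn^m\phi)\,p_m,\qquad
a_3(\slashed{v})=\sum_{m=0}^2\int_{\partial\MM}(\nabla_\nn^mv_\mu)\,q_m^\mu . \label{dens}
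\end{equation}
The densities $p$, $p_m$ and $q_m$ have dimensions $4$, $3-m$ and $2-m$.

As $\phi$ and $v$ are arbitrary, the left hand sides of (\ref{dens}) determine the densities pointwise. Moreover, any finite set of values of the fields and their derivatives at a point can be realized on $T^3\times[0,1]$ with a trivial $U(1)$ bundle. Hence a symmetry of the heat traces is a symmetry of these universal polynomials.

In particular, the densities are gauge invariant. To evaluate them at a point $x=0$ we may use the radial gauge $A_\mu(x)=\int_0^1\dd w\,w\,x^\nu F_{\nu\mu}(wx)$, which is also available in a half-ball. So $A$ enters only through $F$, of dimension $2$, and through derivatives of $F$, of dimension at least $3$.

\subsection{Charge conjugation}

In an orthonormal frame take $\gamma^k=\sigma_2\otimes\sigma_k$ for $k=1,2,3$, and $\gamma^4=\sigma_1\otimes1$, where $\sigma_k$ are the Pauli matrices. Then $\gamma^1,\gamma^3$ are imaginary and $\gamma^2,\gamma^4$ are real. The antiunitary map
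\begin{equation}
C\psi=\gamma^2\gamma^4\psi^*, \label{C}
\end{equation}
with $*$ denoting complex conjugation, therefore anticommutes with every $\gamma^\mu$. It follows that $C$ commutes with $\ii\gamma^\mu$, with $\gamma_5$, and with the spin group and the spin connection. Thus $C$ is globally defined, and it maps spinors of charge $1$ to spinors of charge $-1$. Because $b$ and $\theta$ are real, (\ref{Dir}) and (\ref{bc}) give
\begin{equation}
C\Dir_AC^{-1}=\Dir_{-A},\qquad C\chi C^{-1}=\chi . \label{Csym}
\end{equation}
Hence $C$ takes an orthonormal eigenbasis of $\Dir_A$ to one of $\Dir_{-A}$, with the same eigenvalues, the same $b$ and the same boundary conditions. For Hermitian $Q$ the numbers $\langle\psi,Q\psi\rangle$ are real, and so
\begin{equation}
\Tr\bigl(Qe^{-t\Dir_A^2}\bigr)=\Tr\bigl(CQC^{-1}e^{-t\Dir_{-A}^2}\bigr). \label{Furry}
\end{equation}
Now $C\gamma_5\phi\,C^{-1}=\gamma_5\phi$ and $C\slashed{v}C^{-1}=-\slashed{v}$. We conclude that \emph{$p$ and $p_m$ are even in $F$, while $q_m$ is odd in $F$}.

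\subsection{Contributions to the chiral anomaly}

An even polynomial which depends on $F$ contains at least two factors of $F$ or its derivatives, and so has dimension at least $4$. The boundary densities $p_m$ have dimension at most $3$. Therefore they do not contain $A$.

In the bulk density two factors of $F$ use up the whole dimension. In oriented coordinates which are orthonormal at the given point, this means
\begin{equation}
p=p|_{F=0}+B(F), \label{pB}
\end{equation}
where $B$ is a universal quadratic form in the undifferentiated $F$, with constant coefficients.

\subsection{Contributions to the parity anomaly}

Every term of an odd polynomial contains $F$ and has dimension at least $2$. Hence $q_1=q_2=0$. In $q_0$ one undifferentiated factor of $F$ uses up the whole dimension, leaving no room for $b$, for derivatives of $\theta$, or for curvatures. In an oriented orthonormal frame adapted to the boundary, $q_0$ is thus a linear function of $F$ with coefficients depending only on $\theta$ and $\varepsilon_\alpha$.

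This function commutes with the rotations about $\nn$. Under them $F$ splits into the two vectors $\epsilon^{ijk}F_{jk}$ and $F^{\nn i}$. By Schur's lemma,
\begin{equation}
q_0^\nn=0,\qquad q_0^i=G(\theta)\,\epsilon^{ijk}F_{jk}+H(\theta)\,F^{\nn i}, \label{GH}
\end{equation}
where $G$ and $H$ may also depend on $\varepsilon_\alpha$.

Now let $v=\dd f$ for a real function $f$. Then $\slashed{v}=-\ii[\Dir,f]$, and multiplication by $f$ preserves the domain of $\Dir$. So $\langle\psi,\slashed{v}\psi\rangle=0$ for every eigenspinor, and $a_3(\slashed{v})=0$. As $f$ is arbitrary, the tangential divergence of $q_0$ vanishes. With the Bianchi identity this reads
\begin{equation}
G'(\theta)\,\theta_{:i}\,\epsilon^{ijk}F_{jk}+\bigl(H(\theta)F^{\nn i}\bigr)_{:i}=0 . \label{div}
\end{equation}
We test this identity on the face $r=0$ of the flat slab $T^3\times[0,1]$, with coordinates $(x^i,r)$. A constant $\theta$ and $A=r\sin x^1\,\dd x^1$ give $H(\theta)\cos x^1=0$, so $H=0$. Choosing then $\theta_{:i}\epsilon^{ijk}F_{jk}\ne0$ at a point with any prescribed value of $\theta$, we get $G'=0$. Thus
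\begin{equation}
a_3(\slashed{v})=\int_{\partial\MM}G\,\epsilon^{ijk}v_iF_{jk}, \label{a3G}
\end{equation}
where $G$ depends on $\varepsilon_\alpha$ alone.

This proves that the terms containing $A$ are independent of $\theta$. It remains to find $B$ and $G$, for which we may choose any convenient geometry and set $b=0$, $\theta=0$.

\section{Calculation of the anomalies}\label{sec:calc}

\subsection{The bulk term}

Take a flat four-torus, where $p|_{F=0}=0$ and $F$ can have any value at a given point. Since $\tr\gamma_5=\tr(\gamma_5\gamma^\mu\gamma^\nu)=0$, only the term $\frac12E^2$ in (\ref{flat}) contributes to $p$. From $\tr(\gamma_5\gamma^\mu\gamma^\nu\gamma^\rho\gamma^\sigma)=4\epsilon^{\mu\nu\rho\sigma}$ we obtain
\begin{equation*}
B(F)=\frac1{32\pi^2}\tr(\gamma_5E^2)=-\frac1{32\pi^2}\epsilon^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}.
\end{equation*}
This is the usual Adler--Bell--Jackiw density. Together with (\ref{key}), (\ref{pB}) and the independence of $p_m$ from $A$, it proves Theorem~\ref{Th}(a).

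\subsection{The boundary term}

We use a cylinder with the same projector at both ends. This example appears in \cite{IV}, where it is attributed to Gilkey and Smith. Take the flat slab $T^3\times[0,1]$ with $\epsilon^{r123}=1$ and $A=A_i(x)\,\dd x^i$. Choose the sign $\varepsilon$ at $r=0$ and the sign $-\varepsilon$ at $r=1$. The inward normals are opposite, so at both ends
\begin{equation*}
\chi=\ii\varepsilon\gamma_5\gamma^r=-\ii\varepsilon\gamma^1\gamma^2\gamma^3 .
\end{equation*}
Write $\Dir=\ii\gamma^r\partial_r+\mathcal{D}$ with $\mathcal{D}=\ii\gamma^iD_i$. The operators $\mathcal{D}$ and $\chi$ commute with each other and anticommute with $\gamma^r$. Hence $\Dir^2=-\partial_r^2+\mathcal{D}^2$, and the conditions $\Pi_-\psi=\Pi_-\Dir\psi=0$ are Dirichlet on the subspace $\chi=-1$ and Neumann on the subspace $\chi=1$. Let $K_{\rm D}$ and $K_{\rm N}$ be the corresponding heat operators on $[0,1]$. Then
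\begin{equation}
e^{-t\Dir^2}=\tfrac12\bigl[(K_{\rm N}+K_{\rm D})+(K_{\rm N}-K_{\rm D})\chi\bigr]e^{-t\mathcal{D}^2}. \label{slab}
\end{equation}

Choose $v=(1-r)\omega$ with $\omega=\omega_i(x)\,\dd x^i$, so that only the face $r=0$ contributes to (\ref{a3G}). The first term in (\ref{slab}) drops out of $\Tr(\slashed{v}e^{-t\Dir^2})$, since $\gamma^r$ anticommutes with $\slashed{\omega}$ and commutes with $\mathcal{D}^2$. In the second term, the reflection $r\to1-r$ allows us to replace the factor $1-r$ by $\frac12$. The Neumann and Dirichlet spectra differ by one zero eigenvalue, so $\Tr(K_{\rm N}-K_{\rm D})=1$. Therefore
\begin{equation}
\Tr\bigl(\slashed{v}e^{-t\Dir^2}\bigr)=\tfrac14\Tr_{T^3}\bigl(\slashed{\omega}\chi e^{-t\mathcal{D}^2}\bigr). \label{red}
\end{equation}
We take the coefficient of $t^{-1/2}$ from (\ref{flat}) with $d=3$. Using $\tr(\gamma^i\gamma^1\gamma^2\gamma^3\gamma^j\gamma^k)=-4\epsilon^{ijk}$, we find
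\begin{equation*}
a_3(\slashed{v})=\frac1{4(4\pi)^{3/2}}\int_{T^3}\tr(\slashed{\omega}\chi E)=-\frac{\varepsilon}{16\pi^{3/2}}\int_{T^3}\epsilon^{ijk}\omega_iF_{jk}.
\end{equation*}
Since $\omega$ and $A$ are arbitrary, $G=-\varepsilon_\alpha/(16\pi^{3/2})$, in agreement with \cite{KV}.

We return to a general manifold. The field strength of $A+uv$ is $F+u\,\dd v$, so (\ref{key}) and (\ref{a3G}) give
\begin{equation*}
\partial_uW_{\rm odd}[A+uv]=-\frac{\ii}{16\pi}\int_{\partial\MM}\varepsilon_\alpha\,\epsilon^{ijk}v_i\,(F_{jk}+2u\,v_{k:j}).
\end{equation*}
Integration over $0\le u\le1$ yields (\ref{Thb}). If zero modes occur, the same equality holds modulo $\ii\pi\mathbb{Z}$ by Section~\ref{sec:var}. This completes the proof of Theorem~\ref{Th}.\hfill$\square$

\section{Conclusions}\label{sec:con}

The stability found in \cite{IKV} follows from the fact that chiral bag boundary conditions respect charge conjugation. This symmetry requires two factors of $F$ in any $A$-dependent term of the chiral anomaly, and there is no room for them on the boundary. It requires one factor of $F$ in the current of the parity anomaly, and there is room for nothing else. Current conservation then fixes the Chern--Simons form and makes its coefficient constant. The same count explains why the curvatures of the manifold and of its boundary do not enter these terms.

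The argument says nothing about the terms without $A$. Some of them do depend on $\theta$, as the examples in \cite{IKV} show, and the perturbation theory developed there remains a tool for computing them.

\end{document}
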